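# Optimal partitions with cells at a prescribed distance: extremality conditions and regularity of the free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider partitions of a bounded open set $\Omega\subset\mathbb R^N$ into cells $\omega_1,\dots,\omega_m$ at mutual distance at least $r>0$, which minimize an increasing function of the Dirichlet eigenvalues $\lambda_{k_1}(\omega_1),\dots,\lambda_{k_m}(\omega_m)$. The regularity of their free boundaries was left open by Soave, Tavares, Terracini and Zilio, already for first eigenvalues. Assuming neither smoothness nor simplicity of the eigenvalues, we select eigenfunctions and weights whose boundary pressures are coupled by an optimal transport plan. We deduce that, in every dimension, the free boundary is of class $C^\infty$ on an open dense subset that carries all of its perimeter, and satisfies there an equation of Monge–Ampère type. For first eigenvalues in the plane, the singular points are isolated.

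## 1. Introduction

Fix a bounded open set $\Omega\subset\mathbb R^N$ with $N\ge2$, a number $r>0$, and integers $m\ge2$ and $k_1,\dots,k_m\ge1$. This paper concerns the free boundaries of the solutions to

$$\inf\big\{F(\lambda_{k_1}(\omega_1),\dots,\lambda_{k_m}(\omega_m)):\ (\omega_1,\dots,\omega_m)\in\mathcal P_{m,r}(\Omega)\big\}.\tag{1.1}$$

Here $\lambda_k(\omega)$ is the $k$-th Dirichlet eigenvalue of the Laplacian, counted with multiplicity, and

$$\mathcal P_{m,r}(\Omega)=\{(\omega_1,\dots,\omega_m):\ \emptyset\ne\omega_i\subset\Omega\text{ open},\ \operatorname{dist}(\omega_i,\omega_j)\ge r\text{ for }i\ne j\}.$$

We suppose that this class is not empty, and that

- (F1) $F\in C^1((0,\infty)^m)$ has positive partial derivatives;
- (F2) $F\to+\infty$ when one variable tends to $+\infty$ and the others are fixed.

When the cells are only required to be disjoint, the regularity theory is well developed. See [6, 4] for first eigenvalues, and Ramos, Tavares and Terracini [13] and Tavares and Zilio [16] for higher ones. Segregation at a positive distance was studied by Caffarelli, Patrizi and Quitalo [3] for a nonvariational system of Lotka–Volterra type. They analyzed the planar free boundary, and Chuah and Torres [5] have recently studied its regular and singular points in higher dimension. For the variational problem (1.1), the basic result is the following, which we recall in our notation and do not use.

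**Theorem 1.1** (Soave, Tavares, Terracini, Zilio [14]). *Let $\Omega$ be smooth, let all $k_i=1$, and let $F$ be the sum. Then (1.1) has a solution. The first eigenfunctions $u_i$ are locally Lipschitz, and the sets $\{u_i>0\}$ satisfy an exterior sphere condition along their free boundaries. If two free boundaries are assumed to be smooth parallel hypersurfaces near $x$ and $y=x+r\nu(x)$, then $|\nabla u_i(x)|^2/|\nabla u_j(y)|^2$ is the Jacobian of the map $x\mapsto y$.*

Lipschitz bounds uniform in $r$ were obtained in [15]. To our knowledge, the smoothness assumed in Theorem 1.1 has not been proved at any point, in any dimension. There are two obstacles. The condition at the free boundary links distant points, so the monotonicity formulas of the case $r=0$ do not apply. Moreover, at a multiple eigenvalue it is not clear which eigenfunctions should enter that condition.

Given an admissible partition, put

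$$K_i=\bigcup_{j\ne i}\overline{\omega_j},\qquad d_i=\operatorname{dist}(\cdot,K_i),\qquad \mathcal C_{ij}=\{(x,y)\in\overline{\omega_i}\times\overline{\omega_j}:|x-y|=r\}.$$

The elements of $\mathcal C_{ij}$ are called *contact pairs*. The partition is *saturated* if $\omega_i=\Omega\cap\{d_i>r\}$ for all $i$. In that case we fix orthonormal eigenfunctions for $\lambda_1(\omega_i),\dots,\lambda_{k_i}(\omega_i)$, and let $E_i$ be the span of those with eigenvalue $\lambda_{k_i}(\omega_i)$. Our first result is an extremality condition that requires no regularity.

**Theorem 1.2.** *Problem (1.1) has a solution, and each solution can be enlarged to a saturated one. Given a saturated solution, there exist*

- *orthonormal functions $u^i_1,\dots,u^i_{n_i}\in E_i$, locally Lipschitz in $\Omega$, with $n_i\ge1$;*
- *numbers $a^i_1,\dots,a^i_{n_i}>0$;*
- *finite measures $\pi_{ij}\ge0$ on $\mathcal C_{ij}$, where $\pi_{ji}$ is the image of $\pi_{ij}$ under $(x,y)\mapsto(y,x)$;*

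*such that the maps $U_i=\big(\sqrt{a^i_l}\,u^i_l\big)_{l}$ satisfy*

$$\sum_{j\ne i}\pi_{ij}(B\times\mathbb R^N)=\int_{B\cap\partial^*\omega_i}|\nabla U_i|^2\,d\mathcal H^{N-1}\qquad\text{for every Borel set }B\subset\Omega.\tag{1.2}$$

*If $\Omega$ is convex, each $\pi_{ij}$ is carried by $\Omega\times\Omega$.*

Here $\partial^*$ is the reduced boundary, and $\nabla U_i$ is the nontangential limit from $\omega_i$. Let $\omega_i^*$ be the union of the components of $\omega_i$ on which $U_i\not\equiv0$. The *free boundary* is $\Gamma_i=\Omega\cap\partial\omega_i^*$.

We write $\Gamma_i^\circ$ for the set of points of $\Gamma_i$ all of whose nearest points in $K_i$ lie in $\Omega$. It is relatively open in $\Gamma_i$, and it contains every point of $\Gamma_i$ at distance more than $r$ from $\partial\Omega$.

**Remark 1.3.** If $k_i=1$, then $U_i$ is a multiple of any first eigenfunction we choose. A first eigenfunction of an optimal cell remains one after saturation. So our results apply to all the minimizers considered in Theorem 1.1, with $\omega_i^*=\{u_i>0\}$.

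**Definition 1.4.** A point $x_0\in\Gamma_i$ is *regular* if there is a contact pair $(x_0,y_0)$, with $y_0\in\Gamma_j$, such that:

1. near $x_0$ and $y_0$, the cells $\omega_i$ and $\omega_j$ lie on one side of $C^\infty$ hypersurfaces;
2. the map $x\mapsto y=x+r\nu(x)$, where $\nu$ is the outer normal to $\omega_i$, is a diffeomorphism between these hypersurfaces;
3. along them,
$$|\nabla U_i(x)|^2=|\nabla U_j(y)|^2\prod_{l=1}^{N-1}(1+r\kappa_l(x))>0,\tag{1.3}$$
where the $\kappa_l$ are the principal curvatures of $\partial\omega_i$, positive on balls.

The regular points form a relatively open set $\mathcal R_i\subset\Gamma_i$.

Our main results are the following.

**Theorem 1.5.** *For every saturated solution of (1.1), the set $\mathcal R_i$ is dense in $\Gamma_i^\circ$, and*

$$\mathcal H^{N-1}\big((\Gamma_i^\circ\cap\partial^*\omega_i)\setminus\mathcal R_i\big)=0.$$

*Moreover, $\omega_i$ has Lebesgue density zero at $\mathcal H^{N-1}$-almost every point of $\Gamma_i^\circ\setminus\mathcal R_i$. If $\Omega$ is convex, all of this holds with $\Gamma_i$ in place of $\Gamma_i^\circ$.*

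**Theorem 1.6.** *Let $N=2$. Then $\Gamma_i^\circ$ is a $C^1$ curve outside a set with no accumulation point in $\Gamma_i^\circ$. If $k_1=\dots=k_m=1$, then $\Gamma_i^\circ\setminus\mathcal R_i$ has no accumulation point in $\Gamma_i^\circ$.*

**Remark 1.7.** For $N\ge3$ we do not bound the dimension of the singular set, and we do not prove that its points of zero density form an $\mathcal H^{N-1}$-null set. We make no claim about components on which $U_i$ vanishes identically.

## 2. Strategy of the proofs and intermediate results

Theorem 1.2 rests on the double approximation introduced in [13]. There, $\lambda_k$ is replaced by $(\lambda_1^p+\dots+\lambda_k^p)^{1/p}$, viewed as a smooth invariant function of a matrix, and the segregation constraint is replaced by a penalty. Passing to the limit selects some eigenfunctions and their weights. A related approximation was later used by Kriventsov and Lin [11] for a single domain.

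We apply both approximations to the linearization of (1.1) at a given solution. The new feature is that each cell is deformed by its own vector field. The penalty then leaves a trace in the limit, namely the measures $\pi_{ij}$.

Identity (1.2) takes over the role played by Almgren's formula in [13]. Locally, two facing boundaries are graphs of Kantorovich potentials for the cost $-\sqrt{r^2-|\xi-\eta|^2}$, and the transported densities are the boundary pressures. Partial regularity of optimal maps is due, for general costs, to De Philippis and Figalli [7]. It assumes continuous densities bounded away from zero. Ours depend on the unknown boundaries, and have neither property a priori.

We therefore improve the flatness of the boundaries and the oscillation of the densities together, controlling the latter only in $L^1$. The iteration follows the scheme of Caffarelli [2]. The idea of approximating the potential by a harmonic function is that of Goldman and Otto [10]; see also [12]. We obtain this approximation from the fact that a potential and its conjugate are almost subharmonic and almost opposite.

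Call $x\in\Omega\cap\partial\omega_i$ *simple* if it has exactly one nearest point in $K_i$. Near such a point $\partial\omega_i$ is a graph (Lemma 3.3). A contact pair $(x,y)\in\mathcal C_{ij}$ is *good* if

- $x$ and $y$ are simple;
- the two graphs have second order Taylor expansions at these points;
- $\nabla U_i(x)\ne0$ and $\nabla U_j(y)\ne0$.

**Theorem 2.1.** *Both points of a good pair are regular.*

**Notation.** By scaling we take $r=1$. We set $n=N-1$, write points as $(\xi,t)\in\mathbb R^n\times\mathbb R$, and put $t^-=\max\{-t,0\}$. Balls of $\mathbb R^n$ are denoted by $B'_s$. We use freely Alexandrov's theorem, the area formula and the structure of sets of finite perimeter [1, 8], as well as standard elliptic estimates [9].

Section 3 proves Theorem 1.2. Section 4 proves Theorems 2.1 and 1.5, and Section 5 treats the plane. The boundary estimates for eigenfunctions are collected in Appendix A.

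## 3. Existence and extremality. An approximated problem depending on $p$

### 3.1. Preliminaries

**Lemma 3.1.** *Problem (1.1) has a solution, and each solution can be enlarged to a saturated one.*

*Proof.* Take a minimizing sequence. By (F2), the first $k_i$ orthonormal eigenfunctions of the $i$-th cell are bounded in $H^1_0(\Omega)$. Along a subsequence they converge weakly to an orthonormal family. On the span $V_i$ of this family, the Rayleigh quotient is at most the limit of the $k_i$-th eigenvalues.

If $u\in V_i$, $v\in V_j$ and $i\ne j$, then $u(x)v(y)=0$ for almost all $(x,y)$ with $|x-y|<1$. So the joint supports $S_i$ of the spaces $V_i$ have mutual distances at least $1$. Define successively

$$\omega_i=\Omega\cap\Big\{\operatorname{dist}\Big(\cdot,\bigcup_{j<i}\omega_j\cup\bigcup_{j>i}S_j\Big)>1\Big\}.$$

Each $u\in V_i$ vanishes almost everywhere on the open set where this distance is less than $1$. That set has lower density at least $1/2$ at each point of its closure. Since quasi every point is a Lebesgue point of $u$, the function vanishes quasi everywhere on the closure. Hence $V_i\subset H^1_0(\omega_i)$, and the partition is optimal.

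Given any solution, replace its cells one at a time by $\Omega\cap\{d_i>1\}$. This enlarges them, so it preserves optimality. The result is saturated, because the interior of $\{d_i\ge1\}$ is $\{d_i>1\}$. ∎

From now on we fix a saturated solution, and extend all eigenfunctions by zero.

An eigenfunction $u$ of $\omega_i$ is bounded, satisfies $-\Delta|u|\le C$ in $\mathbb R^N$, and vanishes on $B_1(y)$ for every $y\in K_i$. A radial barrier on $B_2(y)\setminus B_1(y)$ gives

$$|u|\le L\,(d_i-1)^+.\tag{3.1}$$

By the interior gradient estimate, $u$ is locally Lipschitz in $\Omega$.

**Lemma 3.2.** *The set $G_i=\{d_i>1\}$ has finite perimeter. Let $\sigma_i$ be the restriction of $\mathcal H^n$ to $\partial^*G_i$, or to $\Omega\cap\partial^*G_i$ if $\Omega$ is convex. Then, for every continuous $\zeta\ge0$,*

$$\limsup_{t\to0^+}\frac1t\,\big|\omega_i\cap\{d_i<1+t\zeta\}\big|\le\int\zeta\,d\sigma_i.$$

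*Proof.* Write $d=d_i$. On $\{d>0\}$ we have $|\nabla d|=1$ almost everywhere and $\Delta d\le n/d$. Test this inequality with the piecewise affine function of $d$ that vanishes at $1/2$ and $1+t$ and equals $1$ at $1$. We obtain $|\{1<d<1+t\}|\le Ct$. So the functions $\phi_t=(1-(d-1)^+/t)^+$ are bounded in $BV$, and $G_i$ has finite perimeter.

Let $\chi$ be the indicator of $G_i$, or of $\omega_i$ if $\Omega$ is convex. Let $d_\varepsilon$ be a mollification of $d$, and let $0\le w\in C_c^\infty(\mathbb R^N)$. Testing $\Delta d_\varepsilon\le2n$ with $w\phi_t\chi$ yields

$$\frac1t\int_{\{d<1+t\}}\chi\,w\,\nabla d\cdot\nabla d_\varepsilon\le C_w\,t+\int w\,\phi_t\,\nabla d_\varepsilon\cdot D\chi.$$

The last integral is at most $\int w\,d\sigma_i+C_w\varepsilon$. In the convex case, this uses that $\nabla d_\varepsilon\cdot\nu_\Omega\ge-C\varepsilon$ on $\partial\Omega\cap\{d\ge1\}$, which holds because $K_i\subset\overline\Omega$.

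Letting $\varepsilon\to0$ and then $t\to0$, we get

$$\limsup_{t\to0^+}\frac1t\int_{\omega_i\cap\{d<1+t\}}w\le\int w\,d\sigma_i.$$

The lemma follows by using a partition of unity on whose supports $\zeta$ is almost constant. ∎

**Lemma 3.3.** *Let $x$ be a simple point of $\partial\omega_i$, with nearest point $x+e_N$. For each $\tau>0$ there is a neighborhood of $x$ in which $\omega_i$ is the subgraph of a semiconcave function with Lipschitz constant at most $\tau$. Every point of $\Omega\cap\partial^*\omega_i$ is simple. So is every point of $\Omega\cap\partial\omega_i$ touched by an interior ball, and every point where one of these graphs is differentiable.*

*Proof.* The nearest points in $K_i$ of points close to $x$ are close to $x+e_N$. So near $x$ the set $\{d_i>1\}$ is the subgraph of

$$f(\xi)=\min\big\{y_N-\sqrt{1-|\xi-y'|^2}\big\},$$

where $y=(y',y_N)$ ranges over the points of $K_i$ in a small closed ball around $x+e_N$. This gives the first assertion.

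At the other points listed, $\omega_i$ blows up to a set containing a half-space. Hence only one unit ball through the point can be disjoint from $\omega_i$. ∎

### 3.2. A one-sided first variation

Write $\lambda^i=\lambda_{k_i}(\omega_i)$, and let $F_i>0$ be the $i$-th partial derivative of $F$ at $(\lambda^1,\dots,\lambda^m)$. For a vector field $X$, let $A_i(X)$ be the symmetric operator on $E_i$ defined by

$$\langle A_i(X)u,u\rangle=\int\big(|\nabla u|^2-\lambda^iu^2\big)\operatorname{div}X-2\,DX\,\nabla u\cdot\nabla u.$$

Fix an integer $q>N/2+1$. Let $\mathbb H$ be the Hilbert space of families $z=(X_i,\zeta_i)_{i=1}^m$, with $X_i\in H^q_0(\Omega;\mathbb R^N)$ and $\zeta_i\in H^q(\mathbb R^N)$. On the disjoint union $\mathcal C$ of the sets $\mathcal C_{ij}$, $i<j$, define

$$g_z(x,y)=(X_i(x)-X_j(y))\cdot(y-x)-\zeta_i(x)-\zeta_j(y).$$

The fields $X_i$ will move the cells. The functions $\zeta_i$ will erode them, to restore the distance constraint.

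**Proposition 3.4.** *There is $C_0$ such that, whenever all $\zeta_i\ge0$ and $g_z\le0$ on $\mathcal C$,*

$$\sum_iF_i\,\lambda_{\max}(A_i(X_i))+C_0\sum_i\int\zeta_i\,d\sigma_i\ge0.$$

*Proof.* Fix $\delta>0$ and put

$$\tilde\zeta_i=2\zeta_i+\delta,\qquad \omega_i^t=\omega_i\cap\{d_i>1+t\tilde\zeta_i\},\qquad \Phi_i^t=\mathrm{id}+tX_i.$$

For small $t>0$, the map $\Phi_i^t$ is a diffeomorphism of $\Omega$. If $x\in\omega_i^t$ and $y\in\omega_j^t$, then $|x-y|\ge1+t(\zeta_i(x)+\zeta_j(y)+\delta)$. Moreover,

$$|\Phi_i^t(x)-\Phi_j^t(y)|\ge|x-y|-t\,(X_i(x)-X_j(y))\cdot\frac{y-x}{|y-x|}.$$

Since $g_z\le0$, the right side is at least $1$ for pairs in a fixed neighborhood of $\mathcal C_{ij}$. For the remaining pairs, $|x-y|-1$ is bounded below by a positive constant. So the sets $\Phi_i^t(\omega_i^t)$ are admissible for small $t$.

Let $u$ be a unit vector in the span of the first $k_i$ eigenfunctions, and let

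$$\eta=\min\Big\{1,\Big(\frac{d_i-1}{t\tilde\zeta_i}-1\Big)^+\Big\}.$$

Then $\eta u\in H^1_0(\omega_i^t)$, and $\int|\nabla(\eta u)|^2=\int u^2|\nabla\eta|^2-\int\eta^2u\,\Delta u$. By (3.1), the function $|u||\nabla\eta|$ is bounded by a constant independent of $z$ and $\delta$ when $t$ is small. So Lemma 3.2 gives

$$\int|\nabla(\eta u)|^2\le\int|\nabla u|^2+Ct\int\tilde\zeta_i\,d\sigma_i+o(t),\qquad\int(\eta u)^2=1+o(t).$$

In particular, $\eta u\to u$ in $H^1$. Setting $v=(\eta u)\circ(\Phi_i^t)^{-1}$ and changing variables, we find, uniformly in $u$,

$$\int|\nabla v|^2-\lambda^iv^2\le\int\big(|\nabla u|^2-\lambda^iu^2\big)+t\,\langle A_i(X_i)u,u\rangle+Ct\int\tilde\zeta_i\,d\sigma_i+o(t).$$

Here the quadratic form is defined by the same integral on the whole span. The first term on the right is at most $-c\operatorname{dist}(u,E_i)^2$, and $\int v^2=1+O(t)$. By the min-max principle,

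$$\lambda_{k_i}(\Phi_i^t(\omega_i^t))\le\lambda^i+t\,\lambda_{\max}(A_i(X_i))+Ct\int\tilde\zeta_i\,d\sigma_i+o(t).$$

Now use optimality and (F1), and let $\delta\to0$. ∎

### 3.3. The limit as $p\to\infty$. Proof of Theorem 1.2

We may assume $\mathcal C\ne\emptyset$, since otherwise there is no free boundary. Let $\mu$ be a probability measure with support $\mathcal C$. Choose $\delta_0>0$ so that $\|z\|\le\delta_0$ implies $\|A_i(X_i)\|\le1/2$, and put $M_i(z)=I+A_i(X_i)$. For $p\in\mathbb N$, consider

$$J_p(z)=\sum_iF_i\Big[\big(\operatorname{tr}M_i(z)^p\big)^{1/p}-1\Big]+C_0\sum_i\int\zeta_i\,d\sigma_i+p\int_{\mathcal C}(g_z^+)^2\,d\mu+\|z\|^2$$

on the set $\{\|z\|\le\delta_0,\ \zeta_i\ge0\}$. Weak convergence in $\mathbb H$ implies local $C^1$ convergence, so $J_p$ has a minimizer $z_p$.

*Step 1: $z_p\to0$ in $\mathbb H$.* We have $J_p(z_p)\le J_p(0)\to0$. Hence every weak limit point $z$ of $(z_p)$ satisfies $g_z\le0$ on $\mathcal C$. Since $(\operatorname{tr}M^p)^{1/p}\ge\lambda_{\max}(M)$, Proposition 3.4 shows that the first two sums in $J_p(z_p)$ have nonnegative lower limit. The claim follows.

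*Step 2: the multipliers.* Put

$$W_i^p=\frac{M_i(z_p)^{p-1}}{(\operatorname{tr}M_i(z_p)^p)^{1-1/p}},\qquad\pi^p=2p\,g_{z_p}^+\,\mu.$$

Then $W_i^p\ge0$ and $1\le\operatorname{tr}W_i^p\le(\dim E_i)^{1/p}$.

For large $p$ the constraint $\|z\|\le\delta_0$ is inactive. Varying the erosion depths in the direction of smooth $\zeta_i\ge0$ gives

$$\int(\zeta_i(x)+\zeta_j(y))\,d\pi^p\le C_0\sum_i\int\zeta_i\,d\sigma_i+o(1).$$

In particular, the measures $\pi^p$ are bounded. Varying the fields gives, for all $X_i\in C_c^\infty(\Omega;\mathbb R^N)$,

$$\sum_iF_i\operatorname{tr}\big(W_i^pA_i(X_i)\big)+\int(X_i(x)-X_j(y))\cdot(y-x)\,d\pi^p=o(1).$$

Along a subsequence, $W_i^p\to W_i$ with $\operatorname{tr}W_i=1$, and $\pi^p\rightharpoonup(\pi_{ij})_{i<j}$. Define $\pi_{ji}$ by symmetry, and set $\pi_i=\sum_{j\ne i}\pi_{ij}$. Let the $a^i_l$ be the positive eigenvalues of $F_iW_i$, with orthonormal eigenvectors $u_l^i$.

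The first marginal of $\pi_i$ is at most $C_0\sigma_i$. This proves the assertion on convex $\Omega$. Furthermore, for $X\in C_c^\infty(\Omega;\mathbb R^N)$,

$$\int\mathbf T_i:DX=-\int X(x)\cdot(y-x)\,d\pi_i,\qquad\mathbf T_i=\big(|\nabla U_i|^2-\lambda^i|U_i|^2\big)I-2\nabla U_i^T\nabla U_i.\tag{3.2}$$

*Step 3: the marginals.* Let $X$ be supported near a point of $\Omega\cap\partial^*\omega_i$, where Lemma 3.3 applies. The tensor $\mathbf T_i$ is bounded and divergence free in $\omega_i$. By Lemma A.1 and the comment after it, the left side of (3.2) equals

$$-\int_{\partial^*\omega_i}|\nabla U_i|^2\,X\cdot\nu\,d\mathcal H^n.$$

For $\pi_i$-almost every pair with $x\in\Omega$, we have $x\in\partial^*\omega_i$, and hence $y-x=\nu(x)$. This proves (1.2) near each point of $\Omega\cap\partial^*\omega_i$. In $\Omega$, both sides of (1.2) are carried by that set, so the proof is complete. ∎

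## 4. Regularity of the free boundary

### 4.1. The local transport problem

Let $(x_0,y_0)\in\mathcal C_{ij}$ be a pair of simple points. For a contact pair $(x_1,y_1)$ close to it, we use orthonormal coordinates with $x_1=(0,0)$ and $y_1=(0,1)$. We choose them to converge to those of $(x_0,y_0)$ as $(x_1,y_1)\to(x_0,y_0)$.

In neighborhoods of fixed size of the two points,

$$\omega_i=\{t<f(\xi)\},\qquad\omega_j=\{t>1-g(\eta)\},$$

where $f$ and $g$ are uniformly Lipschitz and semiconcave, and $f(0)=g(0)=0$. The distance constraint reads

$$f(\xi)+g(\eta)\le c(\xi-\eta),\qquad c(z)=1-\sqrt{1-|z|^2}.\tag{4.1}$$

We call $(\xi,\eta)$ a *contact* if equality holds. For small $\xi$, all nearest points of $(\xi,f(\xi))$ in $K_i$ lie on the second graph, and conversely. So every small $\xi$, and every small $\eta$, belongs to a contact. At a contact, $\nabla c(\xi-\eta)$ is a supergradient of $f$ at $\xi$.

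At a point $\xi$ where $f$ is twice differentiable in Alexandrov's sense, there is a unique contact $(\xi,T(\xi))$, and

$$DT=(D^2c)^{-1}(D^2c-D^2f),\qquad D^2c-D^2f\ge0.\tag{4.2}$$

Here $D^2c\ge I$ is evaluated at $\xi-T(\xi)$. Put

$$\rho_i=|\nabla U_i|^2\sqrt{1+|\nabla f|^2},\qquad\rho_j=|\nabla U_j|^2\sqrt{1+|\nabla g|^2}$$

on the two graphs. For a compact set $E$ of such points $\xi$, identity (1.2) and the area formula give

$$\int_E\rho_i\le\int_{T(E)}\rho_j,\qquad|T(E)|\le\int_E\det DT.\tag{4.3}$$

Finally, set $\varphi=\frac12|\xi|^2-f$ and $\psi=\frac12|\eta|^2-g$. By (4.1),

$$\varphi(\xi)+\psi(\eta)\ge\xi\cdot\eta-|\xi-\eta|^4,\qquad\text{and}\qquad\varphi(\xi)+\psi(\eta)\le\xi\cdot\eta\ \text{ at contacts}.\tag{4.4}$$

All of this is symmetric in the two cells. Below, $C$ may depend on a parameter $\Lambda$ and on the solution near $(x_0,y_0)$. It does not depend on $(x_1,y_1)$, $s$ or $\varepsilon$.

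**Lemma 4.1.** *Let $P$ be a quadratic polynomial with $|D^2P|\le\Lambda$. Suppose $|\varphi-P|\le\varepsilon s^2$ in $B'_s$, where $s^2\le\varepsilon$ and $\varepsilon$ is small. Then:*

- *$|\nabla P(0)|\le C\sqrt\varepsilon\,s$, and $|f|\le Cs^2$ in $B'_s$;*
- *$D^2\varphi\ge-Cs^2I$ in $B'_{s/2}$, in the sense of measures;*
- *every contact with $|\xi|\le s/2$ satisfies $|\eta-\nabla P(\xi)|\le C\sqrt\varepsilon\,s$.*

*Proof.* We have $\varphi(0)=0$, and $\varphi\ge-|\xi|^4$ by (4.4). Evaluating at distance $\sqrt\varepsilon s$ from the origin, in the direction of $-\nabla P(0)$, gives the bound on $\nabla P(0)$. The bound on $f$ follows.

By semiconcavity, the supergradients of $f$ in $\overline{B'_{s/2}}$ are $O(s)$, so the corresponding contacts have $|\xi-\eta|\le Cs$. Thus $f$ is there a minimum of functions $c(\cdot-\eta)-g(\eta)$ with $|\eta|\le Cs$. This gives $D^2f\le(1+Cs^2)I$.

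Finally, at a contact, (4.4) gives

$$P(\xi')\ge P(\xi)+\eta\cdot(\xi'-\xi)-C\varepsilon s^2\qquad\text{for }\xi'\in B'_s.$$

Choose $\xi'-\xi$ of length $\sqrt\varepsilon s$, in the direction of $\eta-\nabla P(\xi)$. ∎

### 4.2. Improvement of flatness

Let $\alpha=1/(8N)$. For a strictly convex quadratic polynomial $P$, let $P^*$ be its Legendre transform.

**Definition 4.2.** The pair $(x_1,y_1)$ is *$\varepsilon$-flat at scale $s$*, with data $(P,\mathbf a,\mathbf b)$, if

1. $|\varphi-P|\le\varepsilon s^2$ and $|\psi-P^*|\le\varepsilon s^2$ in $B'_s$;
2. $|U_i-\mathbf a\,t^-|\le s^{3/2}$ in $B_s(x_1)$, and $|U_j-\mathbf b\,(t-1)^+|\le s^{3/2}$ in $B_s(y_1)$;
3. $\det D^2P=|\mathbf a|^2/|\mathbf b|^2$.

The data are *$\Lambda$-bounded* if $|\mathbf a|$, $|\mathbf b|$ and the eigenvalues of $D^2P$ lie in $[\Lambda^{-1},\Lambda]$.

**Proposition 4.3.** *For every $\Lambda$ there are $\theta,\varepsilon_0\in(0,1)$ with the following property. Let $s^\alpha\le\varepsilon\le\varepsilon_0$, and let $(x_1,y_1)$ be $\varepsilon$-flat at scale $s$ with $\Lambda$-bounded data. Then it is $\theta^\alpha\varepsilon$-flat at scale $\theta s$, with data $(P_1,\mathbf a_1,\mathbf b_1)$ satisfying*

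$$s^{-2}\sup_{B'_s}|P_1-P|+|\mathbf a_1-\mathbf a|+|\mathbf b_1-\mathbf b|\le C\varepsilon.$$

*Proof. Step 1: normalization.* Let $S=D^2P$ and $v=\nabla P(0)$. Set

$$\hat\xi=\frac{S^{1/2}\xi}{\varrho s},\qquad\hat\eta=\frac{S^{-1/2}(\eta-v)}{\varrho s},\qquad h(\hat\xi)=\frac{(\varphi-P)(\xi)}{(\varrho s)^2},\qquad h_*(\hat\eta)=\frac{(\psi-P^*)(\eta)}{(\varrho s)^2}.$$

We take $\varrho=\varrho(\Lambda)$ so small that $\hat\xi,\hat\eta\in B'_5$ implies $\xi,\eta\in B'_{s/4}$. By Lemma 4.1, in $B_5'$ we have

$$|h|,|h_*|\le C\varepsilon,\qquad D^2h,\ D^2h_*\ge-(1+Cs^2)I.\tag{4.5}$$

Since $P(\xi)+P^*(\eta)-\xi\cdot\eta=\frac12(\varrho s)^2|\hat\xi-\hat\eta|^2$, the relations (4.4) become

$$h(\hat\xi)+h_*(\hat\eta)+\tfrac12|\hat\xi-\hat\eta|^2\ \ge-Cs^2\ \text{ always},\qquad\le0\ \text{ at contacts}.\tag{4.6}$$

At contacts, $|\hat\xi-\hat\eta|\le C\sqrt\varepsilon$ by Lemma 4.1. If $h$ is differentiable at $\hat\xi$, then $\nabla\varphi(\xi)=\xi-\nabla c(\xi-\eta)=\eta+O(s^3)$. Equivalently,

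$$\hat\eta-\hat\xi=\nabla h(\hat\xi)+O(s^2).\tag{4.7}$$

*Step 2: $h$ and $h_*$ are almost subharmonic.* By Lemma A.2,

$$\int_{B'_{s/4}}\big|\rho_i-|\mathbf a|^2\big|+\big|\rho_j-|\mathbf b|^2\big|\le Cs^{n+1/4}.$$

Let $E$ be as in (4.3), and contained in $\{|\hat\xi|<4\}$. Then $T(E)\subset B'_{s/4}$, and therefore

$$|\mathbf a|^2|E|\le|\mathbf b|^2\int_E\det DT+Cs^{n+1/4}.$$

Since $\det S=|\mathbf a|^2/|\mathbf b|^2$, it follows that

$$\int_{\{|\hat\xi|<4\}}\Big(1-\frac{\det DT}{\det S}\Big)^+d\xi\le Cs^{n+1/4}.$$

By (4.2), the matrix $S^{-1/2}(D^2c-D^2f)S^{-1/2}$ is nonnegative, and its determinant is at least $\det DT/\det S$. It equals $I+D^2h+O(s^2)$. The inequality of arithmetic and geometric means gives, almost everywhere in $B'_4$,

$$\Delta h\ge-\gamma,\qquad\gamma=n\Big(1-\frac{\det DT}{\det S}\Big)^++Cs^2.$$

The singular part of $\Delta h$ is nonnegative by (4.5), so the inequality holds in distributions.

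Now $0\le\gamma\le C$ and $\|\gamma\|_{L^1(B'_4)}\le Cs^{1/4}$. Hence

$$\|\gamma\|_{L^N(B'_4)}\le Cs^{1/(4N)}\le C\varepsilon^2.$$

Exchanging the cells gives $\Delta h_*\ge-\gamma_*$, with the same bounds on $\gamma_*$. Caccioppoli's inequality for the nonnegative subsolutions $h+C\varepsilon$ and $h_*+C\varepsilon$ now yields

$$\int_{B'_3}|\nabla h|^2+|\nabla h_*|^2\le C\varepsilon^2.\tag{4.8}$$

*Step 3: $h$ and $h_*$ are almost opposite.* Let $\hat\xi\in B'_3$ be a differentiability point of both functions, and let $(\hat\xi,\hat\eta)$ be a contact. By (4.5),

$$h_*(\hat\xi)\le h_*(\hat\eta)+|\nabla h_*(\hat\xi)|\,|\hat\eta-\hat\xi|+\tfrac12(1+Cs^2)|\hat\eta-\hat\xi|^2.$$

Add $h(\hat\xi)$ and use (4.6) and (4.7). Together with the lower bound in (4.6) on the diagonal, this gives

$$-Cs^2\le h+h_*\le|\nabla h|\,|\nabla h_*|+Cs^2\qquad\text{a.e. in }B'_3.\tag{4.9}$$

By (4.8), we conclude that $\|h+h_*\|_{L^1(B'_3)}\le C\varepsilon^2$.

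*Step 4: harmonic approximation.* Choose $R\in(2,3)$ with $\int_{\partial B'_R}|h+h_*|\le C\varepsilon^2$. Let $H$ and $H_*$ be the harmonic functions in $B'_R$ with the boundary values of $h$ and $h_*$. Then $|H|\le C\varepsilon$, and $|H+H_*|\le C\varepsilon^2$ in $B'_1$.

Since $N>n/2$, Step 2 and the maximum principle give $h\le H+C\varepsilon^2$ and $h_*\le H_*+C\varepsilon^2$. Combining these bounds with the left inequality in (4.9), we obtain

$$|h-H|+|h_*+H|\le C\varepsilon^2\qquad\text{in }B'_1.\tag{4.10}$$

*Step 5: the new data.* Let $H_2$ be the second order Taylor polynomial of $H$ at $0$. Its coefficients are $O(\varepsilon)$, and $\Delta H_2=0$. The polynomial $\tilde P(\xi)=P(\xi)+(\varrho s)^2H_2(\hat\xi)$ therefore satisfies

$$\det D^2\tilde P=(1+O(\varepsilon^2))\det S,\qquad\tilde P^*(\eta)=P^*(\eta)-(\varrho s)^2H_2(\hat\eta)+O(\varepsilon^2s^2)\ \text{ in }B'_s.$$

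Suppose that $\theta$ is small and $\sqrt\varepsilon\le\theta$. Then $\xi,\eta\in B'_{\theta s}$ implies $|\hat\xi|,|\hat\eta|\le C\theta<1$. So (4.10) gives

$$|\varphi-\tilde P|+|\psi-\tilde P^*|\le C(\theta^3\varepsilon+\varepsilon^2)s^2\qquad\text{in }B'_{\theta s}.$$

Lemma A.1 provides vectors $\mathbf a_1,\mathbf b_1$ for which the errors in condition 2, at scale $\theta s$, are at most $C(\theta^2s^{3/2}+s^2)$.

Fix $\theta$ so that $C\theta^3\le\frac12\theta^{2+\alpha}$ and $C\theta^2\le\frac12\theta^{3/2}$. For small $\varepsilon_0$, condition 2 then holds at scale $\theta s$. It follows that $|\mathbf a_1-\mathbf a|+|\mathbf b_1-\mathbf b|\le Cs^{1/2}\le C\varepsilon^2$.

Finally, define $P_1$ by multiplying the quadratic part of $\tilde P$ by the factor $1+O(\varepsilon^2)$ that restores condition 3. This changes $\tilde P$ and $\tilde P^*$ by $O(\varepsilon^2s^2)$ in $B'_s$. So condition 1 holds at scale $\theta s$, with constant $\theta^\alpha\varepsilon$, if $\varepsilon_0$ is small enough. ∎

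### 4.3. Proof of Theorem 2.1

Let $(x_0,y_0)$ be good. In its coordinates,

$$\varphi=\tfrac12S\xi\cdot\xi+o(|\xi|^2),\qquad\psi=\tfrac12S'\eta\cdot\eta+o(|\eta|^2),$$

with $S,S'\ge0$. By Lemma 4.1, contacts near the origin satisfy $\eta=S\xi+o(|\xi|)$ and $\xi=S'\eta+o(|\eta|)$. Hence $S>0$ and $S'=S^{-1}$.

Lemma A.1 gives vectors $\mathbf a,\mathbf b\ne0$ for which the errors in condition 2 of Definition 4.2 are $O(s^{7/4})$. The set $T(B'_s)$ lies in $(1+o(1))\,SB'_s$ as $s\to0$. So (4.3) and Lemma A.2 give $|\mathbf a|^2\le|\mathbf b|^2\det S$. By symmetry, equality holds.

Choose $\Lambda$ so that these data are $\Lambda/2$-bounded, and fix a small $\varepsilon\le\varepsilon_0$. Then choose $s_0$ with $s_0^\alpha\le\varepsilon$, so small that conditions 1 and 2 hold at scale $s_0$ with half the permitted errors. By continuity, every contact pair close to $(x_0,y_0)$ is $\varepsilon$-flat at scale $s_0$, with the same data.

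At each of these pairs we iterate Proposition 4.3, at the scales $\theta^ls_0$ and with flatness $\theta^{l\alpha}\varepsilon$. The changes in the data sum to at most $C\varepsilon/(1-\theta^\alpha)$. So the data remain $\Lambda$-bounded if $\varepsilon$ is small, and the polynomials converge.

Consequently, at every nearby point, each boundary is approximated by a paraboloid up to order $2+\alpha$, with uniform constants. Thus $f,g\in C^{2,\alpha}$ near $0$, in the fixed coordinates of $(x_0,y_0)$.

By Schauder estimates, $\rho_i$ and $\rho_j$ are of class $C^{1,\alpha}$, and they are positive near $0$. The map $T$ is a smooth function of $(\xi,\nabla f)$, and $DT(0)=S>0$. So $T$ is a local diffeomorphism, and by (1.2) it carries $\rho_i\,d\xi$ to $\rho_j\,d\eta$. This means that

$$\det\big(D^2c(\xi-T)-D^2f\big)=\det D^2c(\xi-T)\,\frac{\rho_i(\xi)}{\rho_j(T(\xi))}.\tag{4.11}$$

This equation is elliptic near $0$, and $g$ solves the symmetric one. If $f,g\in C^{l,\alpha}$ with $l\ge2$, then the right sides are of class $C^{l-1,\alpha}$, and hence $f,g\in C^{l+1,\alpha}$. So both functions are smooth. Written on the hypersurfaces, (4.11) is (1.3). ∎

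### 4.4. Proof of Theorem 1.5

By Lemma 3.3 and Alexandrov's theorem, $\mathcal H^n$-almost every point of $\Omega\cap\partial^*\omega_i$ is simple and has a second order expansion. Apply (1.2) to both marginals of $\pi_{ij}$. It shows that $\pi_{ij}$-almost every pair in $\Omega\times\Omega$ is good.

Every contact pair with $x\in\Gamma_i^\circ$ lies in $\Omega\times\Omega$. So Theorem 2.1 and (1.2) give

$$\int_{(\Gamma_i^\circ\cap\partial^*\omega_i)\setminus\mathcal R_i}|\nabla U_i|^2\,d\mathcal H^n=0.$$

The integrand is positive almost everywhere by Corollary A.4. This proves the identity in the theorem.

Every neighborhood of a point of $\Gamma_i^\circ$ contains a point of $\Gamma_i^\circ$ touched by an interior ball. By Lemma 3.3, it then contains a piece of Lipschitz graph lying in $\Gamma_i^\circ$. Hence $\mathcal R_i$ is dense.

By Federer's theorem, $\omega_i$ has density $0$ or $1$ at $\mathcal H^n$-almost every point of $\Omega\setminus\partial^*\omega_i$. On $\Gamma_i$, the exterior balls exclude density $1$.

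If $\Omega$ is convex, the measures $\pi_{ij}$ are carried by $\Omega\times\Omega$, and the same argument applies on all of $\Gamma_i$. ∎

## 5. The planar case

### 5.1. Branches of the free boundary

**Lemma 5.1.** *Let $N=2$ and $x_0\in\Gamma_i$. Near $x_0$, the set $\Gamma_i$ consists of two or four arcs issuing from $x_0$, which we call branches. Each branch is the graph of a Lipschitz semiconcave function, whose subgraph coincides with $\omega_i$ near the points of the branch other than $x_0$. Two different branches cannot have both the same tangent direction and the same outer normal at $x_0$.*

*Proof.* Take $x_0=0$, and let $\mathcal N$ be the set of its nearest points in $K_i$. If $\mathcal N$ lies in an open half-circle, the formula in the proof of Lemma 3.3 shows that $\omega_i$ is locally a semiconcave subgraph. There are then two branches.

Otherwise, let $e_1$ be a limit of directions $z/|z|$, with $z\in\omega_i$ and $z\to0$. Then $\nu\cdot e_1\le0$ for all $\nu\in\mathcal N$, which forces $\pm e_2\in\mathcal N$. So near $0$ we have $\omega_i\subset\{|t|\le\xi^2\}$.

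Consider a point of this region with small $\xi>0$. A point of $K_i$ at distance at most $1$ from it must be close to $e_2$ or to $-e_2$. Hence, on this side,

$$\omega_i=\{-f_-(\xi)<t<f_+(\xi)\},$$

with $f_\pm$ semiconcave. The side $\xi<0$ has the same description if $\mathcal N=\{\pm e_2\}$, and is empty otherwise.

Suppose that $f_++f_-\le0$ along a sequence $\xi\to0$ on one side. Then the part of $\omega_i$ near $0$ on that side consists of components of small area. On these $U_i=0$, by the Faber–Krahn inequality. In the opposite case, that part is connected. So each side contributes either no branch or two. ∎

### 5.2. Proof of Theorem 1.6

Let $x_0\in\Gamma_i^\circ$, and let $\beta$ be a branch at $x_0$. Choose coordinates in which $x_0=0$, and $\beta$ has tangent direction $e_1$ and outer normal $e_2$ there. By semiconcavity, the nearest points in $K_i$ of $x\in\beta\setminus\{x_0\}$ converge to $y_0=e_2\in\Omega$ as $x\to x_0$. They therefore belong to a single $\overline{\omega_j}$.

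*Step 1: the opposite branch.* Any two contact pairs near $(x_0,y_0)$, with abscissas $(\xi,\eta)$ and $(\xi',\eta')$, satisfy

$$c(\xi-\eta)+c(\xi'-\eta')\le c(\xi-\eta')+c(\xi'-\eta).$$

Since $c$ is strictly convex, this gives

$$(\xi-\xi')(\eta-\eta')\ge0.\tag{5.1}$$

By Theorem 1.5, almost every point of $\beta$ near $x_0$ is regular, so its partner lies on $\Gamma_j$. By (1.2), that partner is almost never $y_0$. It lies on a branch at $y_0$ with outer normal $-e_2$, and it has $\eta\ge0$ by (5.1). Lemma 5.1 leaves only one such branch, which we call $\beta'$.

In the same way, almost every point of $\beta'$ near $y_0$ has its partner on $\beta$.

*Step 2: $C^1$ regularity.* Represent $\beta$ and $\beta'$ by $f$ and $g$ as in Section 4.1, for small $\xi,\eta\ge0$. By (1.2) and (5.1), every contact between the two branches satisfies

$$\int_0^\xi\rho_i=\int_0^\eta\rho_j.\tag{5.2}$$

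Both densities are bounded, and positive almost everywhere. So (5.2) defines an increasing homeomorphism $\eta=T(\xi)$. We have $f'(\xi)=c'(\xi-T(\xi))$ almost everywhere, so $f$ is $C^1$ for small $\xi>0$. The same holds for $g$. This proves the first assertion.

*Step 3: first eigenvalues.* Now let all the $k_i$ equal $1$. Then $u=|U_i|$ is positive in $\omega_i^*$. Near the points of $\beta\setminus\{x_0\}$,

$$\Delta u=\mathfrak m-\lambda^iu,\qquad\mathfrak m=|\nabla u|\,\mathcal H^1|_\beta.$$

Let $x$ range over a compact subarc of $\beta\setminus\{x_0\}$. By Harnack chains, the mean of $u$ on $\partial B_s(x)$ is at least $cs^\ell$, for some $\ell\ge1$. Since $\mathfrak m(B_\tau(x))\le C\tau$, Jensen's formula gives

$$cs^\ell\le\int_0^s\frac{\mathfrak m(B_\tau(x))}{\tau}\,d\tau\le C\tau_0+\mathfrak m(B_s(x))\log\frac{s}{\tau_0}\qquad(0<\tau_0<s).$$

Taking for $\tau_0$ a small multiple of $s^\ell$, we get $\mathfrak m(B_s(x))\ge cs^{\ell+1}$. By the Cauchy–Schwarz inequality,

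$$c|I|^{2\ell+1}\le\int_I\rho_i\le C|I|$$

for all short intervals $I$ in the corresponding range. The same is true of $\rho_j$.

By (5.2), the maps $T$ and $T^{-1}$ are locally Hölder continuous away from $0$, and hence so are $f'$ and $g'$. Schauder estimates and Hopf's lemma now show that $\rho_i$ and $\rho_j$ are positive and Hölder continuous. By (5.2) again, $f$ and $g$ are $C^2$ away from $0$.

Thus every point of $\beta\setminus\{x_0\}$ close to $x_0$ belongs to a good pair, and is regular by Theorem 2.1. Since there are at most four branches at $x_0$, the proof is complete. ∎

## Appendix A. Boundary behavior on semiconcave graphs

### A.1. Expansions and boundary pressure

Near the origin, let $\omega=\{t<f(\xi)\}$, where $f$ is Lipschitz and semiconcave and $f(0)=0$. Let $U$ be a vector-valued Lipschitz map that vanishes outside $\omega$ and solves $-\Delta U=\lambda U$ in $\omega$. Constants may depend on these data and on the number $K$ below, while $C_N$ is dimensional. Put

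$$e(s)=\min_{\mathbf a}\ \sup_{B_s}|U-\mathbf a\,t^-|.$$

**Lemma A.1.** *If $|f|\le Ks^2$ in $B'_s$ and $Ks\le\theta\le1/8$, then*

$$e(\theta s)\le C_N\theta^2e(s)+Cs^2.$$

*In particular, if $f(\xi)=O(|\xi|^2)$, there is a vector $\mathbf a$ with $|U-\mathbf a\,t^-|\le Cs^{7/4}$ in $B_s$ for all small $s$. Moreover, $\nabla U\to-\mathbf a\otimes e_N$ nontangentially at $0$.*

*Proof.* Let $\mathbf a$ attain $e(s)$. It is bounded by twice the Lipschitz constant of $U$. Put $t_0=-Ks^2$, and consider the lower half-ball of radius $s/2$ centered at $(0,t_0)$. There the function $W=U+\mathbf a(t-t_0)$ satisfies

$$|W|\le e(s)+Cs^2,\qquad|\Delta W|\le C,$$

and $|W|\le Cs^2$ on the flat part of the boundary.

So $W$ is within $Cs^2$ of the harmonic function that vanishes on the flat part and equals $W$ on the round part. By odd reflection, this harmonic function is within $C_N\theta^2(e(s)+Cs^2)$ of a multiple of $t-t_0$, in the concentric half-ball of radius $2\theta s$. Since $U=O(s^2)$ in $B_s\cap\{t\ge t_0\}$, the inequality follows.

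Iterating with a small fixed $\theta$ gives $e(s)\le Cs^{7/4}$. The optimal vectors then converge at the rate $s^{3/4}$. Interior gradient estimates give the last assertion. ∎

By Alexandrov's theorem, $\nabla U$ therefore has a nontangential limit, normal to the boundary, at almost every boundary point. Since $\nabla U$ is bounded, the divergence theorem holds in $\omega$ for the expressions in $U$ and $\nabla U$ used in this paper. Indeed, one applies it on $\{t<f-\delta\}$ and lets $\delta\to0$.

**Lemma A.2.** *Suppose that $|f|\le Ks^2$ in $B'_s$ and $|U-\mathbf a\,t^-|\le s^{3/2}$ in $B_s$, with $s$ small. Then $\rho=|\nabla U|^2\sqrt{1+|\nabla f|^2}$ satisfies*

$$\int_{B'_{s/4}}\big|\rho-|\mathbf a|^2\big|\le Cs^{n+1/4}.$$

*Proof.* By semiconcavity, $|\nabla f|\le Cs$ in $B'_{s/2}$. In $\omega\cap B_s$, the function $W=U+\mathbf a\,t$ satisfies

$$|W|\le Cs^{3/2},\qquad|\nabla W|\le C,\qquad|\Delta W|\le Cs.$$

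At depth $\delta$ below the graph, interior estimates give $|\nabla W|\le C\min\{1,s^{3/2}/\delta\}$ in $B_{s/2}$. Hence

$$\int_{\omega\cap B_{s/2}}|\nabla W|^2\le Cs^{n+3/2}.$$

Let $\zeta$ be a cutoff function supported in $B_{s/2}$, equal to $1$ on $B_{s/3}$, with $|\nabla\zeta|\le C/s$. Rellich's identity for the field $\zeta e_N$ gives

$$\int_{\partial\omega}\zeta\,\big(2\,\partial_tW\cdot\partial_\nu W-|\nabla W|^2\nu_N\big)\le C\int_{\omega\cap B_{s/2}}\big(s^{-1}|\nabla W|^2+|\Delta W|\big)\le Cs^{n+1/2}.$$

On $\partial\omega\cap B_{s/2}$ we have $\nu=e_N+O(s)$ and $\nabla_\xi W=\nabla_\xi U=O(s)$. So the bracket on the left equals $|\nabla W|^2+O(s)$. It follows that

$$\int_{\partial\omega\cap B_{s/3}}|\nabla U+\mathbf a\otimes e_N|^2\le Cs^{n+1/2}.$$

We conclude by the Cauchy–Schwarz inequality. ∎

### A.2. Unique continuation

**Theorem A.3** (Tolsa [17]). *For each dimension there is $\tau_0>0$ with the following property. Let $D$ be a Lipschitz domain, and let $B$ be a ball centered on $\partial D$ such that $\Sigma=B\cap\partial D$ is a Lipschitz graph with slope at most $\tau_0$. Let $u$ be harmonic in $D$, continuous in $\overline D$, and zero on $\Sigma$. If $\partial_\nu u$ vanishes on a subset of $\Sigma$ of positive surface measure, then $u\equiv0$.*

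**Corollary A.4.** *For a saturated solution, $\nabla U_i\ne0$ at $\mathcal H^n$-almost every point of $\Gamma_i\cap\partial^*\omega_i$.*

*Proof.* By Lemma 3.3, near each point of this set $\omega_i$ is a connected subgraph of arbitrarily small slope. This subgraph lies in $\omega_i^*$. So, by analyticity, some component $u$ of $U_i$ does not vanish identically on it.

As in the appendix of [13], where the device is credited to Salsa, we pass to the harmonic function $e^{\sqrt{\lambda^i}\,x_{N+1}}u(x)$. Theorem A.3 applies to it in the product of the subgraph with an interval. ∎
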